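\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\slab}{slab}
\DeclareMathOperator{\anc}{path}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{A short proof of the tight bound for dispatching binary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for dispatching binary methods}
\institute{}
\maketitle

\begin{abstract}
In the binary dispatching problem we are given a class hierarchy and $m$
methods with two arguments each, and a query asks for the most specialized
method applicable to a given pair of classes.
Gawrychowski~\cite{Gawrychowski} showed that deterministic linear time and
space preprocessing suffices for the optimal query time
$\Oh(\frac{\log m}{\log\log m})$.

We give a simpler proof of this theorem. It rests on one observation: in
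linear time we can select an $\Oh(1/\sqrt{\log m})$ fraction of the methods
so that the answer among the selected ones tells us where to look for the
true answer. After three such selections, a plain segment tree on the
remaining methods can be built in linear time. The only black box is constant
time search in sets of polylogarithmic size, which the original proof also
needs.
\end{abstract}

\section{Introduction}

An object-oriented program may contain many implementations of one function,
each declared for particular classes of arguments. The classes form a tree,
and an implementation applies to a call if each actual argument belongs to a
descendant of the declared class. To dispatch a call is to select the most
specific applicable implementation. For $m$ methods with one argument, linear
space and $\Oh(\log\log m)$ query time suffice~\cite{Muthukrishnan}.

For two arguments, Ferragina \emph{et al.}~\cite{Ferragina} recast the
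question as one about rectangles and obtained, among other tradeoffs,
logarithmic query time in $\Oh(m\log m)$ space. Eppstein and
Muthukrishnan~\cite{Eppstein} reached constant query time in
$\Oh(m^{1+\epsilon})$ space. Linear space with logarithmic query time is due
to Alstrup \emph{et al.}~\cite{Alstrup}, whose construction is randomized and
takes superlinear time. Gawrychowski~\cite{Gawrychowski} then achieved the
optimal $\Oh(\frac{\log m}{\log\log m})$ query time after deterministic linear
time preprocessing. The same space and query time follow from the later
structure of Chan \emph{et al.}~\cite{Chan} for arbitrary weighted rectangles,
but that structure comes with no bound on its construction time (see
also~\cite{Akram}). We know of no proof of the full theorem other than the one
in~\cite{Gawrychowski}.

That proof distributes the rectangles over a tree of large degree and keeps
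three kinds of stacks at every node. The history of a stack is a version tree,
in which one must find the successor of a number among the weights on a path
to the root. This is done with a decomposition into thin fragments, two
families of augmented persistent search trees, and a recursive structure for
small three-dimensional point sets. Fast fractional cascading~\cite{Shi} ties
the nodes together.

We keep the geometric formulation, the tree of large degree and the general
idea of replacing small groups by representatives, but need none of the
remaining machinery. Section~\ref{section:basic} gives a standard solution
with the right query time, which can be built in $\Oh(m)$ time if only
$\Oh(m/\log^{3/2}m)$ rectangles are present. Section~\ref{section:decreasing}
contains the new step, Lemma~\ref{lemma:main}, which reduces the problem to a
smaller instance \emph{of the same problem} and can therefore be repeated. Its
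counting argument is the one Jacobson~\cite{Jacobson} used for pioneer
parentheses. Section~\ref{section:lower} recalls why the query time is
optimal.

\section{Preliminaries}

The input to the \emph{bridge color problem} is a rooted tree $T$ on $n$
vertices and a set of $m$ ordered pairs of vertices, called \emph{bridges}.
Every vertex counts as its own ancestor. A bridge $(u,v)$ \emph{applies} to a
query $(u',v')$ if $u$ is an ancestor of $u'$ and $v$ is an ancestor of $v'$.
An applicable bridge is the \emph{lowest} if it maximizes both $\depth(u)$ and
$\depth(v)$ among the applicable bridges. We must return the lowest bridge,
report that no bridge applies, or report \emph{ambiguity} if some apply but
none is the lowest.

As in~\cite{Gawrychowski}, the model is the word RAM with words of
$\Theta(\log(n+m))$ bits. All algorithms are deterministic, and every bound on
preprocessing time also bounds the space. We assume $m\geq 4$ and write
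\[
U=\{0,1,\ldots,2m\},\qquad B=\lceil\log_2 m\rceil,\qquad
\rank(x,L)=|\{a\in L: a\leq x\}|.
\]
We tabulate the most significant bit of every number up to $4m$ in $\Oh(m)$
time. When we need to sort or group many lists of total length $\Oh(m)$, we
handle them all with one radix sort in $\Oh(m)$ time. The following is the
only result that the upper bound uses without proof. It is also provided by
atomic heaps~\cite{FredmanWillard}, after a one-time linear preprocessing.

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PatrascuThorup}]
\label{lemma:rank}
A set $L\subseteq U$ with $|L|\leq B^2$ can be preprocessed in $\Oh(|L|+1)$
time so that $\rank(x,L)$ can be computed in constant time for any $x\in U$.
\end{lemma}

\section{Basic algorithm}
\label{section:basic}

We work with rectangles $R=[x_1(R),x_2(R))\times[y_1(R),y_2(R))$ whose
coordinates belong to $U$. A set $S$ of rectangles is \emph{valid} if, on each
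axis, all $2|S|$ endpoints are distinct and any two projections are nested or
disjoint. In particular $|S|\leq m$, and every subset of $S$ is valid. The
\emph{answer in $S$} for a point $q\in U^2$ is the narrowest rectangle of $S$
containing $q$, or ``none'' if no rectangle contains $q$. Among rectangles
with a common point, the narrowest is the one with the largest $x_1$. In the
proof of Theorem~\ref{theorem:main} we will see that dispatching takes two
such queries.

Let $d$ be the power of two with $\sqrt{B}\leq d<2\sqrt{B}$. The \emph{base
tree} is the trie of the elements of $U$, each written with
$h=\lceil\log_d|U|\rceil$ digits in base $d$. Thus
\[
h=\Oh\Big(\frac{\log m}{\log\log m}\Big)\qquad\text{and}\qquad
dh=\Oh(B^{3/2}).
\]
There are $\Oh(m/d+h)$ inner nodes, each with an array of $d$ child pointers,
so the tree takes $\Oh(m)$ words. Its leaves represent $y$ coordinates. The
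\emph{range} of a node is the set of leaves below it, and $\anc(y)$ consists
of the $h+1$ ancestors of the leaf $y$.

First we show how to search in all lists along such a path. Sampling and path
copying~\cite{Sarnak} are enough for this.

\begin{lemma}\label{lemma:path}
Suppose that every node $z$ of the base tree has a sorted list
$L_z\subseteq U$, and that their total length is $\Oh(m)$. After $\Oh(m)$ time
preprocessing, given $x,y\in U$ we can compute $\rank(x,L_z)$ for all
$z\in\anc(y)$ in total $\Oh(h)$ time.
\end{lemma}

\begin{proof}
Split each $L_z$ into full pieces of $B^2$ consecutive elements, followed by
one shorter (possibly empty) piece. Number the pieces from $0$ and apply
Lemma~\ref{lemma:rank} to each. Let $c_z(x)$ be the number of full pieces
whose last element is at most $x$. Then $\rank(x,L_z)$ equals $B^2c_z(x)$ plus
the rank of $x$ in piece number $c_z(x)$, so it suffices to find the numbers
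$c_z(x)$.

Sweep $x$ through $U$, keeping the counter $c_z(x)$ at each node $z$. There is
one increment per full piece, so $\Oh(m/B^2)$ in total. Perform each increment
on a fresh copy of the path from the root to $z$, sharing all other nodes with
the previous version of the tree. This costs $\Oh(dh)=\Oh(B^2)$ per increment
and $\Oh(m)$ overall. For every $x$, record the root reached after all
increments at $x$. A query walks from this root to the leaf $y$ and reads the
counters.
\qed
\end{proof}

If there are few rectangles, a segment tree now solves the problem.

\begin{lemma}\label{lemma:segment}
A valid set $S$ of $\Oh(m/B^{3/2})$ rectangles can be preprocessed in $\Oh(m)$
time so that the answer in $S$ for any point can be found in $\Oh(h)$ time.
\end{lemma}

\begin{proof}
Store each rectangle $R$ at every node whose range is contained in
$[y_1(R),y_2(R))$ while the range of its parent is not. The parent of such a
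node lies on $\anc(y_1(R))$ or $\anc(y_2(R))$, so this takes $\Oh(dh)$ time
per rectangle and $\Oh(m)$ in total. The $y$ projection of $R$ contains $y$ if
and only if $R$ is stored at a node of $\anc(y)$.

Let $L_z$ be the sorted list of the $x$ endpoints of the rectangles stored at
$z$. Scan it with a stack, pushing $R$ at $x_1(R)$ and popping it at $x_2(R)$,
and record the top of the stack after each step. The top after $\rank(x,L_z)$
steps is the narrowest rectangle at $z$ whose $x$ projection contains $x$, if
there is one. Given $(x,y)$, we obtain these rectangles for all $z\in\anc(y)$
by Lemma~\ref{lemma:path} and return the narrowest.
\qed
\end{proof}

\section{Decreasing the preprocessing time}
\label{section:decreasing}

To apply Lemma~\ref{lemma:segment} we must discard most of the rectangles. We
will keep them in blocks of size at most $B$, which can be searched by
intersecting bit vectors, as in the packet classifier of Lakshman and
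Stiliadis~\cite{Lakshman}.

\begin{lemma}\label{lemma:block}
A valid set of $k\leq B$ rectangles can be preprocessed in $\Oh(k+1)$ time so
that the answer in this set for any point can be found in constant time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:rank} to the $2k$ endpoints on each axis; their ranks
also sort them. Number the rectangles by increasing $x_1$. For each axis and
each of the $2k+1$ possible ranks, store a $k$-bit mask of the rectangles
whose projection contains the coordinates of that rank. Each mask is obtained
from the previous one by flipping one bit. Given $(x,y)$, take the bitwise
\textsc{and} of the masks for $x$ and for $y$. If it is zero the answer is
``none'', and otherwise its most significant bit identifies the answer.
\qed
\end{proof}

We come to the main lemma.

\begin{lemma}\label{lemma:main}
Given a valid set $S$, in $\Oh(m)$ time we can construct a subset
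$S'\subseteq S$ with $|S'|\leq 8|S|/\sqrt{B}$ and a structure which, given a
point $q$ and its answer in $S'$, finds its answer in $S$ in $\Oh(h)$ time.
\end{lemma}

\begin{proof}
\emph{Blocks.} Assign each $R\in S$ to the lowest common ancestor of the
leaves $y_1(R)$ and $y_2(R)$. As $d$ is a power of two, this node can be found
in constant time from the most significant bit of
$y_1(R)\mathbin{\mathrm{xor}}y_2(R)$. Let $S_z$ be the set of rectangles
assigned to $z$, and let $L_z$ be the sorted list of their $x$ endpoints. Call
every $B$-th element of $L_z$ a \emph{cut}. The cuts divide the $x$ axis into
slabs, with $x$ lying in slab number
\[
\slab_z(x)=\lfloor\rank(x,L_z)/B\rfloor .
\]
This is the number of cuts not exceeding $x$, so it is nondecreasing in $x$.
The \emph{block} $(z,i)$ consists of the rectangles of $S_z$ with at least one
$x$ endpoint in slab $i$. A block has at most $B$ rectangles, and a rectangle
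belongs to at most two blocks. We apply Lemma~\ref{lemma:block} to every block
and Lemma~\ref{lemma:path} to the lists $L_z$.

\smallskip\noindent
\emph{Representatives.} The \emph{type} of $R\in S_z$ is the tuple
$(z,c,i,j)$, where $c$ is the child of $z$ whose range contains $y_1(R)$,
\[
i=\slab_z(x_1(R))\qquad\text{and}\qquad j=\slab_z(x_2(R)).
\]
Since $y_2(R)$ lies below a later child of $z$, the $y$ projection of $R$
contains the last leaf below $c$. Hence the $y$ projections of the rectangles
of one type are nested, and the one with the smallest $y_1$ contains all the
others. Call its rectangle the \emph{representative} of the type. We let $S'$
consist of the representatives of all types with $i<j$. Grouping by type is a
radix sort, so the whole construction takes $\Oh(m)$ time.

To bound $|S'|$, fix a node $z$ and let $k\leq 2|S_z|/B$ be the number of its
cuts. If $R$ has type $(z,c,i,j)$, then $(x_1(R),x_2(R)]$ contains exactly the
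cuts numbered $i+1,\ldots,j$. Different pairs $i<j$ thus give different
nonempty sets of cuts, and by validity any two of these sets are nested or
disjoint. There are at most $2k$ such sets, because together with the
singletons they form a forest under inclusion, with $k$ leaves and at least
two children at every inner node. With $d$ choices for $c$, the node $z$
contributes at most $2kd\leq 8|S_z|/\sqrt{B}$ rectangles to $S'$. Summing over
$z$ gives the claimed bound.

\smallskip\noindent
\emph{Query.} Let $q=(x,y)$, and let $P$ be its answer in $S'$. For every
$z\in\anc(y)$ we find the answer for $q$ in the two blocks
\[
\big(z,\slab_z(x)\big)\qquad\text{and}\qquad\big(z,\slab_z(x_1(P))\big),
\]
omitting the second if $P$ is ``none''. We return the narrowest rectangle
found, if any. This takes two queries to Lemma~\ref{lemma:path} and at most
$2(h+1)$ queries to Lemma~\ref{lemma:block}, so $\Oh(h)$ time.

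\smallskip\noindent
\emph{Correctness.} Every rectangle found contains $q$. It is therefore enough
to show that if the answer in $S$ is a rectangle $R$, then $R$ belongs to an
inspected block. Let $(z,c,i,j)$ be its type, so that $R$ belongs to the
blocks $(z,i)$ and $(z,j)$. As $q\in R$, we have $z\in\anc(y)$ and
$i\leq\slab_z(x)\leq j$. If $\slab_z(x)$ equals $i$ or $j$, then $R$ is in the
first block inspected at $z$.

Otherwise $i<\slab_z(x)<j$, and the representative $R'$ of this type belongs
to $S'$. Its $x$ endpoints lie in slabs $i$ and $j$, so on both sides of $x$,
and its $y$ projection contains that of $R$. Thus $q\in R'$. It follows that
$P$ is a rectangle and
\[
x_1(R')\leq x_1(P)\leq x_1(R),
\]
where the first inequality holds because $P$ is the answer in $S'$, and the
second because $R$ is the answer in $S\supseteq S'$. Both outer values lie in
slab $i$ of $z$. Hence $\slab_z(x_1(P))=i$, whichever node $P$ itself is
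assigned to, and $R$ is in the second block inspected at $z$.
\qed
\end{proof}

It remains to apply this lemma three times and to translate bridges into
rectangles. The translation, with ambiguity detected by two symmetric queries,
follows the earlier work~\cite{Ferragina,Alstrup,Gawrychowski}.

\begin{theorem}[Gawrychowski~\cite{Gawrychowski}]\label{theorem:main}
After deterministic preprocessing in $\Oh(n+m)$ time and space, every query of
the bridge color problem can be answered in $\Oh(\frac{\log m}{\log\log m})$
worst-case time.
\end{theorem}

\begin{proof}
Consider any valid set $S_0$. Three applications of Lemma~\ref{lemma:main}
give $S_0\supseteq S_1\supseteq S_2\supseteq S_3$ with
$|S_3|\leq 8^3m/B^{3/2}$, and we preprocess $S_3$ by
Lemma~\ref{lemma:segment}. All this takes $\Oh(m)$ time. Given a point, we
find its answers in $S_3$, $S_2$, $S_1$ and $S_0$, in this order, in total
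$\Oh(h)$ time.

Now traverse $T$ in depth-first order, writing a sequence of brackets. On
entering $u$, open one bracket for each bridge $(u,v)$, in nondecreasing order
of $\depth(v)$, and then let $x(u)$ be the number of all brackets written so
far. On leaving $u$, close its brackets in the reverse order. Each bridge
$(u,v)$ receives the positions $x_1<x_2$ of its two brackets, counted from
$1$, and $x(u')\in[x_1,x_2)$ holds exactly when $u$ is an ancestor of $u'$. A
second traversal, with the roles of the two endpoints exchanged, defines
$y(\cdot)$ and $[y_1,y_2)$. Using radix sort, we obtain in $\Oh(n+m)$ time a
valid set of $m$ rectangles such that a bridge applies to $(u',v')$ if and
only if its rectangle contains $(x(u'),y(v'))$. We preprocess this set as
above, and also its copy with the axes swapped.

Fix a query $(u',v')$. If the answer in the first set is ``none'', no bridge
applies. Otherwise, note that an applicable bridge $(u,v)$ is determined by
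the pair $(\depth(u),\depth(v))$, and that ordering the applicable bridges by
$x_1$ orders these pairs lexicographically. So the first structure returns the
applicable bridge with the lexicographically largest $(\depth(u),\depth(v))$,
and the second returns the one with the lexicographically largest
$(\depth(v),\depth(u))$. If the two coincide, this bridge maximizes both
depths and we return it. If they differ we report ambiguity, since a lowest
bridge would be the largest in both orders.
\qed
\end{proof}

\section{Lower bound}
\label{section:lower}

The matching lower bound is known, and we only recall where it comes from.
P\u{a}tra\c{s}cu~\cite{Patrascu} proved that, with logarithmic word size and
$M\log^{\Oh(1)}M$ space, source-to-sink reachability in subgraphs of a
suitable butterfly with $M$ edges requires
$\Omega(\frac{\log M}{\log\log M})$ query time. In his reduction to
rectangles, the pairs disconnected by a missing edge are those in which the
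source has one given prefix of digits and the sink has another. A missing edge
is thus a bridge between two tries, which we can join under a common root, and
a sink is reachable from a source exactly when no bridge applies. Hence, as
observed in~\cite{Gawrychowski}, the query time of Theorem~\ref{theorem:main}
is optimal for structures of near-linear size.

\section{Conclusions}

Optimal binary dispatching needs only a segment tree, bit masks on blocks of
logarithmic size, and three rounds of keeping one rectangle of each type. Our
structure is static and relies on word operations, so it leaves open both
questions raised in~\cite{Gawrychowski}: supporting updates, and achieving
linear preprocessing with logarithmic query time on a pointer machine.

\end{document}
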